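\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\ex{\mathrm{ex}}
\def\cC{\mathcal{C}}
\def\bt{\theta_{3,t}\lbrack2\rbrack}

\title{A short proof of the upper bound for the Tur\'an number
of the blow-up of the hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\bt$ be the $2$-blowup of the graph formed by $t$ internally disjoint paths of length three between two vertices. Janzer, Methuku and Nagy proved that $\ex(n,\bt)=O(n^{5/3})$ for every $t$, and in particular that $\ex(n,C_6[2])=O(n^{5/3})$.

We give a short, self-contained proof of their theorem. It consists of a greedy packing of complete bipartite graphs followed by one double count.
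\end{abstract}

\section{Introduction}

For a graph $H$, let $\ex(n,H)$ denote its Tur\'an number, the largest number of edges that an $n$-vertex graph can have without containing $H$. For most bipartite $H$, even the order of magnitude of this function is unknown, and it is natural to ask how it responds to simple operations on $H$. One such operation is the $r$-blowup. The graph $F[r]$ has $r$ copies of each vertex of $F$, and a copy of $u$ is adjacent to a copy of $v$ exactly when $uv\in E(F)$.

Grzesik, Janzer and Nagy \cite{GJN} conjectured that $\ex(n,F)=O(n^{2-\alpha})$, where $0\leq\alpha\leq 1$, implies $\ex(n,F[r])=O(n^{2-\alpha/r})$, and they verified this for trees. In view of the bound $\ex(n,C_{2k})=O(n^{1+1/k})$ of Bondy and Simonovits \cite{BS}, their prediction for even cycles is the following.

\begin{conjecture}[Grzesik--Janzer--Nagy \cite{GJN}]\label{con:cycles}
If $r,k\geq 2$, then
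$$\ex(n,C_{2k}[r])=O(n^{2-\frac1r+\frac1{rk}}).$$
\end{conjecture}

The exponent $2-\frac{1}{2r}$ follows from a general theorem of F\"uredi \cite{Fu} (see also \cite{AKS}), and Janzer \cite{Jan} obtained the exponent $2-\frac1r+\frac{1}{r+k-1}$ up to a polylogarithmic factor. Janzer, Methuku and Nagy \cite{JMN} settled the case $k=3$, $r=2$. Their result covers every theta graph $\theta_{3,t}$, which consists of $t$ internally vertex-disjoint paths of length three between two vertices. The hexagon is $\theta_{3,2}$.

\begin{theorem}[Janzer--Methuku--Nagy \cite{JMN}]\label{thm:main}
For every positive integer $t$,
$$\ex(n,\bt)=O(n^{5/3}).$$
\end{theorem}

As they pointed out, the construction of Bukh and Conlon \cite{BC}, in the generality noted by Kang, Kim and Liu \cite{KKL}, gives a matching lower bound once $t$ is large.

The only earlier proof of Theorem \ref{thm:main} that we know of is the original one. It passes to an almost regular subgraph and uses two dyadic decompositions to select a family of copies of $P_3[2]$, where $P_3$ is the path with three edges. It then estimates the number of degenerate copies of $C_6[2]$ from both sides. The upper estimate depends on a bound for triples of large codegree, which is proved by randomly embedding blow-ups of trees.

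In this paper we give a proof that needs no regularization, no dyadic decomposition, no tree embedding and no count of degenerate hexagons. It quotes no external result, and it gives the explicit bound $\ex(n,\bt)\leq 8000\,t^3n^{5/3}$ for all $n$.

\subsection{Outline of the proof}

Let $G$ be a $\bt$-free bipartite graph with at most $s^3$ vertices and minimum degree at least $Cs^2$, where $C$ is a large constant. We regard a copy of $P_3[2]$ as a path $XYZW$ whose terms are pairs of vertices. We use $\bt$-freeness in one way only: for any ends $X$ and $W$, some set $T(X,W)$ of at most $4t$ vertices meets the interior of every such path.

Among all sets of $s$ vertices with two common neighbours, we choose a set $S$ in which the average codegree $q$ of a pair is smallest. We fix a pair $X$ of its common neighbours, and we greedily take $s^2$ edge-disjoint copies of $K_{2,s}$ whose parts of size two lie in $S$. Only paths $XYZW$ whose middle $4$-cycle $(Y,Z)$ lies in one of these copies will be counted. There are about $s^4$ such $4$-cycles, and by the choice of $S$ they give $\Omega(s^4q^2)$ paths.

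After discarding some of these paths, we show that any given vertex lies in the interior of only $O(q/s)$ paths with a given end $W$. Applying this to the vertices of $T(X,W)$, we see that there are only $O(s^6\cdot q/s)$ paths in all. Hence $q=O(s)$, whereas the minimum degree forces $q\geq Cs$.

Several ideas here come from \cite{JMN}, to which we refer using the numbering of the arXiv version. Their Lemma 2.8 also fixes $X$ and chooses $S$ to minimize a parameter, though a different one. Part (ii) of our Lemma \ref{lem:cover} is a form of their Lemma 2.3 (compare also \cite[Lemma 4]{BT}). Given two overlapping paths $XYZW$ and $XY'Z'W$, we consider the path $Y'Z'WZ$, as they do in their Lemma 2.11. The simplification has two sources. First, in an edge-disjoint packing a single edge between $Y$ and $Z$ determines $Y$. Second, the overlaps in which $Z\cup Z'$ has many common neighbours need not be discarded at all, since the set $T(W,Z)$ already controls them. This replaces the analysis of triples of large codegree.

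\section{The proof of Theorem \ref{thm:main}}

\textbf{Notation.} In a bipartite graph, a \emph{pair} always means a set of two vertices from the same vertex class. For a set $A$ of vertices, $N(A)$ is the set of vertices adjacent to every element of $A$, and $d(A)=|N(A)|$. The number of neighbours of a vertex $v$ in $A$ is $d_A(v)$. For pairs $A$ and $B$, we write $A\sim B$ if all four edges between them are present.

Fix $t$ and put
$$h=\binom{4t+1}{2}\leq 10t^2,\qquad C=100th.$$
Call a set $A$ \emph{light} if $d(A)\leq 4t+1$. In this case $N(A)$ contains at most $h$ pairs.

\medskip

It suffices to prove the following statement.

\begin{theorem}\label{thm:reduced}
Let $s\geq 2$ be an integer. Every non-empty bipartite graph with at most $s^3$ vertices and minimum degree at least $Cs^2$ contains $\bt$.
\end{theorem}

Indeed, let $n\geq 2$ and $s=\lceil n^{1/3}\rceil\leq 2n^{1/3}$. An $n$-vertex graph with at least $8Cn^{5/3}$ edges has a bipartite subgraph with at least $4Cn^{5/3}\geq Cs^2n$ edges. Repeatedly deleting vertices of degree less than $Cs^2$ leaves a non-empty graph to which Theorem~\ref{thm:reduced} applies. Thus $\ex(n,\bt)\leq 8Cn^{5/3}\leq 8000\,t^3n^{5/3}$.

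For the rest of this section, suppose that $G$ is a counterexample to Theorem \ref{thm:reduced}.

\subsection{Covering the paths between two pairs}

\begin{lemma}\label{lem:cover}
For any pairs $A$ and $B$ in opposite classes, there is a set $T(A,B)=T(B,A)$ of at most $4t$ vertices such that the following hold for all pairs $P$ and $Q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A\sim P\sim Q\sim B$, then $P\cup Q$ meets $T(A,B)$.
\item If $A\sim P$ and $P$ is disjoint from $T(A,B)$, then $P\cup B$ is light.
\end{enumerate}
\end{lemma}

\begin{proof}
Take pairs $P_i,Q_i$ with $A\sim P_i\sim Q_i\sim B$ for $1\leq i\leq k$ such that the sets $A,B,P_1,Q_1,\dots,P_k,Q_k$ are pairwise disjoint and $k\geq 0$ is as large as possible. Let $T(A,B)=T(B,A)$ be the union of these sets. As $G$ is $\bt$-free, $k\leq t-1$, so the union has at most $4t$ vertices.

In (i), the pairs $P$ and $Q$ lie in opposite classes and so are disjoint. If both avoided $T(A,B)$, we could increase $k$. In (ii), if $d(P\cup B)\geq 4t+2$, then $N(P\cup B)$ contains a pair $Q$ disjoint from $T(A,B)$, contrary to (i).
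\end{proof}

\subsection{Packing complete bipartite graphs}

Let $S$ be a set of $s$ vertices in one class. A \emph{block on $S$} is a copy of $K_{2,s}$ in $G$, written $(Y,R)$, whose parts are a pair $Y\subset S$ and a set $R\subset N(Y)$ of size $s$.

\begin{lemma}\label{lem:blocks}
There exist a pair $X$, a set $S\subset N(X)$ of size $s$, a real number $q\geq Cs$ and $s^2$ edge-disjoint blocks on $S$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Each vertex outside $S$ is incident with at most $2q/s$ edges of these blocks.
\item For each of these blocks $(Y,R)$, the average of $d(Z)$ over the pairs $Z\subset R$ is at least $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the counting argument of K\H ov\'ari, S\'os and Tur\'an \cite{KST}. Let $S$ be any set of $s$ vertices in one class, and let $H$ be a subgraph of $G$ all of whose edges meet $S$. Write $d_H$ for degrees and codegrees in $H$. Since $k\leq 1+\binom k2$ for all integers $k\geq 0$,
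\begin{equation}\label{eq:kst}
e(H)\leq s^3+\sum_{v\notin S}\binom{d_H(v)}{2}=s^3+\sum_{\text{pairs }Y\subset S}d_H(Y).\tag{$*$}
\end{equation}
In particular, if $e(H)\geq 2s^3$, then some $Y$ has $d_H(Y)\geq s$, so $H$ contains a block on $S$. At least $Cs^3$ edges of $G$ meet $S$, so $G$ contains a copy of $K_{2,s}$.

We may therefore choose a pair $X$ and a set $S\subset N(X)$ of size $s$ so that the average $q$ of $d(Y)$ over the pairs $Y\subset S$ is as small as possible. Every block $(Y,R)$ is a candidate for $(X,S)$, so (2) holds automatically. Applying \eqref{eq:kst} to all edges meeting $S$ gives $Cs^3\leq s^3+qs^2/2$, and hence $q\geq Cs$.

A vertex $v$ with $d_S(v)>2q/s$ satisfies $d_S(v)-1\geq q/s$. So the number of edges from $S$ to such vertices is at most
$$\frac sq\sum_v d_S(v)(d_S(v)-1)=\frac sq\cdot s(s-1)q\leq s^3.$$
At least $4s^3$ other edges meet $S$. From these we remove blocks on $S$ one at a time, which is possible as long as $2s^3$ edges remain. A block has $2s$ edges, so we can remove $s^2$ blocks, and they satisfy (1).
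\end{proof}

\subsection{Counting good paths}

Fix $X$, $S$, $q$ and the blocks given by Lemma \ref{lem:blocks}. Let $\cC$ be the family of $4$-cycles that are contained in one of the blocks. We write its members as $(Y,Z)$, where $(Y,R)$ is the block and $Z\subset R$ is a pair. Since the blocks are edge-disjoint,
$$|\cC|=s^2\binom s2\geq \frac{s^4}{4}.$$
For the same reason, \emph{each edge lies in fewer than $s$ members $(Y,Z)$ of $\cC$, and these all have the same $Y$}.

Say that a pair $W\subset N(Z)$ is \emph{good} for $(Y,Z)\in\cC$ if
\begin{enumerate}[label=(\alph*)]
\item $Y\cup W$ is light, and
\item there is no $(Y',Z')\in\cC$ such that $Y'$ meets $Y$, $Z'\sim W$ and $Z\cup Z'$ is light.
\end{enumerate}
In (b) we allow $(Y',Z')=(Y,Z)$. The next two lemmas are the two sides of our double count.

\begin{lemma}\label{lem:many}
For each $(Y,Z)\in\cC$, at least $\frac12d(Z)^2-9ts\,d(Z)-16ths^2$ pairs are good.
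\end{lemma}

\begin{proof}
Let $U$ be the union of the sets $T(Y',Z)$ over all pairs $Y'\subset S$ that meet $Y$, including $Y$ itself. There are fewer than $2s$ such pairs, so $|U|\leq 8ts$. Hence the number of pairs $W\subset N(Z)\setminus U$ is at least
$$\binom{d(Z)}{2}-8ts\,d(Z)\geq \frac12d(Z)^2-9ts\,d(Z).$$
Each such $W$ has $Z\sim W$ and avoids $T(Z,Y)$, so it satisfies (a) by Lemma \ref{lem:cover}(ii).

Suppose that such a $W$ violates (b), and let $(Y',Z')$ be a witness. Then $Y'\sim Z'\sim W\sim Z$. As $W$ avoids $T(Y',Z)\subset U$, Lemma \ref{lem:cover}(i) shows that $Z'$ meets $U$. Thus the $4$-cycle $(Y',Z')$ contains an edge between $Y$ and $U$. There are at most $16ts$ such edges, and so at most $16ts^2$ possible witnesses. Each witness accounts for at most $h$ pairs $W$, because $W\subset N(Z\cup Z')$ and $Z\cup Z'$ is light.
\end{proof}

\begin{lemma}\label{lem:few}
Each pair $W$ is good for at most $8thq/s$ members of $\cC$.
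\end{lemma}

\begin{proof}
Let $\cC_W$ consist of the members of $\cC$ for which $W$ is good, and assume that it is non-empty. Each edge lies in at most $h$ members $(Y,Z)$ of $\cC_W$. Indeed, the edge determines $Y$, and $Z$ is a pair in $N(Y\cup W)$, where $Y\cup W$ is light by (a).

We claim that each vertex lies in at most $2hq/s$ members of $\cC_W$. For a vertex outside $S$, this now follows from Lemma \ref{lem:blocks}(1). Let $y\in S$, and fix one $(Y,Z)\in\cC_W$ with $y\in Y$ (if there is none, we are done). Consider any $(Y',Z')\in\cC_W$ with $y\in Y'$. We have $W\sim Z'$, so condition (b) for $(Y,Z)$ shows that $Z\cup Z'$ is not light. By Lemma~\ref{lem:cover}(ii), $Z'$ meets $T(W,Z)$. Thus $(Y',Z')$ contains one of the at most $4t$ edges between $y$ and $T(W,Z)$. This leaves at most $4th\leq 2hq/s$ possibilities for $(Y',Z')$, proving the claim.

Finally, every $(Y,Z)\in\cC_W$ satisfies $X\sim Y\sim Z\sim W$, so by Lemma \ref{lem:cover}(i) it contains a vertex of $T(X,W)$. Therefore $|\cC_W|\leq 4t\cdot 2hq/s$.
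\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduced}]
Let $M$ be the number of triples $(Y,Z,W)$ such that $(Y,Z)\in\cC$ and $W$ is good for $(Y,Z)$. The function $f(x)=\frac12x^2-9tsx-16ths^2$ is convex, and it is increasing for $x\geq 9ts$. By Lemma \ref{lem:blocks}(2), the average of $d(Z)$ over $\cC$ is at least $q$. Since $q\geq 100ths$, we have $f(q)\geq q^2/4$, and Lemma \ref{lem:many} gives
$$M\geq |\cC|f(q)\geq \frac{s^4q^2}{16}.$$
On the other hand, $G$ has at most $s^6/2$ pairs, so Lemma \ref{lem:few} gives
$$M\leq \frac{s^6}{2}\cdot\frac{8thq}{s}=4ths^5q.$$
Together these imply $q\leq 64ths$, which contradicts $q\geq 100ths$.
\end{proof}

\section{Concluding remarks}

The argument does not extend directly to the graphs $C_6[r]$ with $r\geq 3$ in Conjecture~\ref{con:cycles}. At the conjectured density, a typical $r$-set still has a common neighbourhood whose size is a large constant times $s\approx n^{1/3}$. Lemma \ref{lem:many} relies on the fact that only $O(s)$ pairs in $S$ meet a given pair, which makes $U$ small compared with such a neighbourhood. For $r$-sets the corresponding number has order $s^{r-1}$, so a more economical way of discarding paths would be needed.

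\end{document}
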